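\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\wock}{\omega_1^{\mathrm{ck}}}
\newcommand{\KO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\geT}{\ge_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\leh}{\le_{\mathrm h}}
\newcommand{\uiT}{\le^{\mathrm{ui}}_{\mathrm T}}
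\newcommand{\rest}{{\upharpoonright}}
\newcommand{\force}{\Vdash}
\DeclareMathOperator{\Dek}{Dek}

\title{Introreducible subsets from boundedly many mind changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every introenumerable set is known to have a uniformly introreducible subset. We determine how far the hypothesis can be weakened. It suffices that each infinite subset approximates the set with a bounded number of mind changes, and no bound tending to infinity suffices. If Kleene's $\KO$ is not hyperarithmetic in the set, it even suffices that the set is hyperarithmetic in each of its infinite subsets; this fails in every other hyperdegree. The same threshold for mind changes appears over every iterate of the Turing jump along a computable ordinal. At the first analytical level, the corresponding theorem holds for $\Pi^1_1$ and fails for $\Sigma^1_1$.
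\end{abstract}

\maketitle

\section{Introduction}

How well must the infinite subsets of a set describe it, if we are to thin it out to a set which all of its own infinite subsets compute? An infinite set $A\subseteq\w$ is \emph{introreducible} if each of its infinite subsets computes it, and \emph{introenumerable} if each of them enumerates it. In the \emph{uniform} versions of these notions, one procedure serves all the subsets. The standard example, going back to Dekker and Myhill \cite{DM}, is the set $\Dek(Y)$ of finite initial segments of a binary sequence~$Y$. Some infinite sets have no introreducible subset at all \cite{Soare}, so a hypothesis is needed to find one.

Jockusch \cite{Jockusch} asked whether uniform introenumerability guarantees a uniformly introreducible subset. Greenberg, Harrison-Trainor, Patey and Turetsky \cite[Theorem~1.4]{GHPT} proved that it does, and asked about the non-uniform case. That case was recently settled by Cintioli. As in \cite{GHPT}, write $[B]^\w$ for the collection of infinite subsets of $B$, and $X\uiT B$ if one Turing functional computes $X$ from every member of $[B]^\w$.

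\begin{theorem}[Cintioli \cite{Cintioli}]\label{thm:known}
If $A$ is introenumerable, then $A\oplus B\uiT B$ for some $B\in[A]^\w$.
\end{theorem}

Cintioli also bounds the complexity of $B$, a matter we do not pursue. Our subject is the hypothesis. The proofs in \cite{GHPT} and \cite{Cintioli} work with enumeration operators, and so depend on the fact that an enumeration never retracts an answer. We show that answers may be retracted, and find out exactly how often.

\subsection{Weaker hypotheses}

For $g\colon\w\to\w$, a set $X$ is \emph{$g$-c.e.\ in $C$} if it has a $C$-computable approximation which starts at $0$ and changes at most $g(n)$ times on input $n$. Constant functions give the finite levels of the Ershov hierarchy: $X$ is $k$-c.e.\ in $C$ for some $k$ if and only if it is a Boolean combination of $C$-c.e.\ sets. Our main result is the following.

\begin{theorem}\label{thm:main}
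Let $A$ be infinite. Suppose that for every $C\in[A]^\w$ there is some $k$ such that $A$ is $k$-c.e.\ in $C$. Then $A\oplus B\uiT B$ for some $B\in[A]^\w$. In particular, $A$ has a uniformly introreducible subset.
\end{theorem}

Both the approximation and the number $k$ may depend on $C$. Theorem~\ref{thm:known}, which we do not use, is the case $k=1$. Theorem~\ref{thm:main} also covers, for instance, the sets that are co-c.e.\ in all of their infinite subsets. The bound cannot be relaxed, even with uniformity added to the hypothesis and removed from the conclusion.

\begin{theorem}\label{thm:sharp}
Let $g\colon\w\to\w$ be any function tending to infinity. There is an infinite set which is uniformly $g$-c.e.\ in its infinite subsets and has no introreducible subset. If $g$ is computable, then every hyperdegree at or above that of Kleene's $\KO$ contains such a set.
\end{theorem}

The appearance of $\KO$ is unavoidable. Recall that $\KO\not\leh A$ if and only if $\w_1^A=\wock$. For such sets a much weaker hypothesis is enough.

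\begin{theorem}\label{thm:low}
Let $A$ be infinite, with $\w_1^A=\wock$.
\begin{enumerate}
\item A set $X$ is hyperarithmetic in every infinite subset of $A$ if and only if every infinite subset of $A$ has an infinite subset $B$ with $X\uiT B$.
\item If $A$ is hyperarithmetic in each of its infinite subsets, then $A\oplus B\uiT B$ for some $B\in[A]^\w$.
\end{enumerate}
\end{theorem}

Part (a) extends \cite[Theorem~1.5(a)]{GHPT}, where $X$ is assumed to be c.e.\ in every infinite subset of $A$. Together, the three theorems give two exact classifications.

\begin{corollary}\
\begin{enumerate}
\item For a nondecreasing function $g$, the following are equivalent: $g$ is bounded; every infinite set which is $g$-c.e.\ in each of its infinite subsets has a uniformly introreducible subset.
\item A hyperdegree is at or above that of $\KO$ if and only if it contains an infinite set which is hyperarithmetic in each of its infinite subsets and has no introreducible subset.
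\end{enumerate}
\end{corollary}

\subsection{Higher levels}

One can read Theorem~\ref{thm:known} as improving $\Sigma^0_1$ definitions to a uniform $\Delta^0_1$ definition. In this form both the theorem and its threshold persist through the hyperarithmetic hierarchy.

\begin{theorem}\label{thm:alpha}
Let $\alpha<\wock$.
\begin{enumerate}
\item Suppose that $A$ is infinite, and that for every $C\in[A]^\w$ there is some $k$ such that $A$ is $k$-c.e.\ in $C^{(\alpha)}$. Then there is some $B\in[A]^\w$ such that $A\oplus B\leT C^{(\alpha)}$ uniformly for $C\in[B]^\w$.
\item For every $g$ tending to infinity there is an infinite set $A$ which is uniformly $g$-c.e.\ in $C^{(\alpha)}$ for $C\in[A]^\w$, and such that every $B\in[A]^\w$ has an infinite subset $C$ with $B\not\leT C^{(\alpha)}$.
\end{enumerate}
\end{theorem}

At these levels, then, a class and its dual are equally good hypotheses. The symmetry breaks at the next one.

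\begin{theorem}\label{thm:analytic}\
\begin{enumerate}
\item If an infinite set $A$ is $\Pi^1_1$ in each of its infinite subsets, then there is some $B\in[A]^\w$ such that $A\oplus B$ is uniformly $\Delta^1_1$ in the infinite subsets of $B$.
\item There is an infinite set $A$ which is uniformly $\Sigma^1_1$ in its infinite subsets, and such that every $B\in[A]^\w$ has an infinite subset $C$ with $B\not\leh C$.
\end{enumerate}
\end{theorem}

The method is to fix an ultrafilter $U$ containing $A$, and to study the sets which are enumerated by ``$U$-most'' infinite sets. These form a class which behaves like the class of $\Pi^1_1$ sets. Several ingredients are borrowed. The forcing relation is that of Louveau's ultrafilter topology \cite{Louveau}. The closure properties of the class belong to the theory of induction with a monotone quantifier, due to Aczel \cite{Aczel} and Moschovakis \cite{EIAS}; recursion in an ultrafilter was studied by Blass \cite{Blass}. Our procedure for comparing ranks adapts the one in the proof of \cite[Proposition~5.2]{GHPT}. Building $B$ from data which its subsets can recover is the principle behind \cite[Lemma~2.2]{GHPT} and behind Cintioli's colour profiles. The link between hyperjumps and the jumps of sparse sets comes from the work on encodability in \cite{JS,Solovay}.

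Section~\ref{sec:basics} sets up the ultrafilter machinery. Section~\ref{sec:positive} proves Theorems~\ref{thm:main} and~\ref{thm:alpha}(a), and Section~\ref{sec:negative} gives the matching counterexamples. Theorems~\ref{thm:low} and~\ref{thm:analytic} need a rank analysis of analytic classes, and are proved in Section~\ref{sec:analytic}.

We leave open the following question, in which no assumption is made on the set. The obvious upper bound is $\Sigma^1_2$.

\begin{question}
What is the complexity of the class of sets which have an introreducible subset?
\end{question}

\section{Basics}\label{sec:basics}

\subsection{Notation}

The letter $\s$ denotes a finite subset of $\w$, the letter $\tau$ an element of $\w^{<\w}$, and $C$ an infinite set. We write $C\rest k$ for the set of the least $k$ elements of $C$, and put $C^{-k}=C\setminus(C\rest k)$ and $p_C(k)=\min C^{-k}$. The same notation applies to finite sets. The relation $\prec$ is proper end-extension. We let $\s x=\s\cup\{x\}$ if $x>\max\s$, and $\s x=\s$ otherwise; $\max\emptyset=-1$. Finite objects are identified with numerical codes, and the empty string has code~$0$. \emph{Uniformly} means by a single index; for $\Delta^1_1$, it means by one $\Sigma^1_1$ formula and one $\Pi^1_1$ formula.

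A \emph{tree of pairs} is a set $T$ of pairs $(\s,\tau)$ which is closed under initial segments in each coordinate. Its paths are the pairs $(C,w)\in[\w]^\w\times\w^\w$ with $(C\rest k,w\rest m)\in T$ for all $k,m$. We write $[T]$ for the set of paths and $p[T]$ for its projection to $[\w]^\w$. The $\Sigma^1_1(Z)$ classes are the classes $p[T]$ with $T\leT Z$.

We use the following standard facts and their relativisations; see \cite{Sacks,DST}.
\begin{enumerate}[label=(H\arabic*)]
\item A well-founded tree hyperarithmetic in $A$ has rank below $\w_1^A$. A $\Sigma^1_1(A)$ set of ordinal notations is bounded below $\w_1^A$.
\item The class of $C$ with $\w_1^{A\oplus C}=\w_1^A$ is $\Sigma^1_1(A)$, and it meets every nonempty $\Sigma^1_1(A)$ class (Gandy).
\item The relations $X\leh Y$ and $X=\KO^Y$ are $\Pi^1_1$, and $\Pi^1_1$ is closed under the quantifier $(\exists X\leh Y)$ (Kleene).
\item Every $\Pi^1_1$ relation is uniformised by a partial function with $\Pi^1_1$ graph (Kond\^o--Addison). In particular, $\Pi^1_1$ has the reduction property.
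\end{enumerate}

Throughout, $U$ is an arbitrary nonprincipal ultrafilter on $\w$. We write $(Ux)\,\varphi(x)$, or say that $\varphi$ holds for \emph{$U$-most} $x$, if $\{x:\varphi(x)\}\in U$. This quantifier commutes with the finite Boolean connectives.

\subsection{Guides}

A \emph{guide} is a map $R$ from finite sets to members of $U$. As an oracle, it is the relation $x\in R(\s)$. A set $C$ \emph{follows $R$ above $\s$} if $\s\prec C$ and $p_C(k)\in R(C\rest k)$ for all $k\ge|\s|$. For $\cP\subseteq[\w]^\w$, we say that $\s$ \emph{forces} $\cP$, and write $\s\force\cP$, if there is a guide all of whose followers above $\s$ lie in $\cP$. We say that $\s$ \emph{decides} $\cP$ if it forces $\cP$ or its complement. We omit $\s$ when it is empty, and we identify a statement about $C$ with the class it defines.

\begin{lemma}\label{lem:guides}\
\begin{enumerate}
\item The classes forced by $\s$ form a filter. If $\s\force\cP$ and $A\in U$, then $\cP$ has a member $C\succ\s$ with $C\setminus\s\subseteq A$. Also, $\s\force\cP$ if and only if $\force\s\cup C\in\cP$.
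\item If $\s$ forces that some $C\rest k$ with $k\ge|\s|$ forces $\cP$, then $\s\force\cP$. Moreover, $\s\force\cP$ if and only if $(Ux)\ \s x\force\cP$.
\item Let $W$ be a collection of finite sets, and let $J$ be the least solution of
\[ \s\in J\iff(Ux)\,[\s x\in W\vee\s x\in J]. \]
Then $\s$ forces $(\exists k>|\s|)\ C\rest k\in W$ if $\s\in J$, and forces the negation otherwise. In particular, every $\s$ decides every open class.
\item For every guide $R$ there is an infinite set $B\leT R$ all of whose infinite subsets follow $R$. Such a set is contained in $R(\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Guides can be intersected with each other and with $A$, and can be shifted by $\s$.

(b) Use the given guide until an initial segment forcing $\cP$ is reached, and then switch to a guide for that segment. This also gives the right-to-left implication. Conversely, if $R$ witnesses $\s\force\cP$, then it witnesses $\s x\force\cP$ for every $x\in R(\s)$.

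(c) By (b), the sets $\s$ which force the statement form a solution, which therefore contains $J$. If $\s\notin J$, then $\s x\notin W\cup J$ for $U$-most $x$. So there is a guide which keeps all longer initial segments out of $W\cup J$.

(d) Let $B=\{b_0<b_1<\cdots\}$, where $b_k$ is the least number above the earlier ones which lies in $R(\s)$ for all $\s\subseteq\{b_0,\dots,b_{k-1}\}$.
\end{proof}

The next lemma is how we deal with non-uniform hypotheses.

\begin{lemma}\label{lem:unif}
Let $F_0,F_1,\dots$ be maps from $[\w]^\w$ to subsets of $\w$, such that every $\s$ decides every statement $n\in F_i(C)$. Let $R$ be a guide, and suppose that each follower $C$ of $R$ satisfies $F_i(C)=X$ for some $i$. Then $X=\{n:\s\force n\in F_i(C)\}$ for some $\s$ and $i$.
\end{lemma}

\begin{proof}
Otherwise, every $\s$ forces $F_i(C)\ne X$ for every $i$. Build a set $C$ as follows. Given $\s=C\rest i$, choose a guide $R_i$ witnessing $\s\force F_i(C)\ne X$, and take the next element from $R(\s)\cap R_0(\s)\cap\dots\cap R_i(\s)$. Then $C$ follows $R$, and it follows $R_i$ above $C\rest i$ for each $i$. This contradicts the hypothesis.
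\end{proof}

\subsection{Ranks}

Fix an oracle $Z$.

\begin{definition}
A \emph{$Z$-system} consists of a $Z$-computable set of \emph{nodes}, a $Z$-computable set of \emph{accepting} nodes, and a $Z$-computable map which assigns a \emph{successor} node $s\cdot x$ to each node $s$ and each $x\in\w$. Successors of accepting nodes must be accepting. The \emph{rank} $|s|$ is defined by recursion: $|s|=0$ if and only if $s$ is accepting, and for ordinals $\xi>0$,
\[ |s|\le\xi\iff(Ux)\ |s\cdot x|<\xi. \]
If there is no such $\xi$, then $|s|=\infty$.

We let $\Gamma^Z$ be the class of sets $\{n:|s_n|<\infty\}$, where $(s_n)$ is a $Z$-computable sequence of nodes of a $Z$-system. We let $\Delta^Z$ be the class of sets $X$ such that $X$ and $\overline X$ are in $\Gamma^Z$. We omit $Z$ when it is empty.
\end{definition}

The class $\Gamma^Z$ contains the $Z$-computable sets. Since $U$ is an ultrafilter, each of the following holds for $U$-most $x$:
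\begin{equation}\label{eq:rank}
\begin{gathered}
|s\cdot x|<|s|\ \text{ if }0<|s|<\infty;\qquad
|s\cdot x|\ge\eta\ \text{ if }|s|>\eta;\\
|s\cdot x|=\infty\ \text{ if }|s|=\infty.
\end{gathered}
\end{equation}

Let $s\cdot\s$ be the node reached from $s$ by applying the elements of $\s$ in increasing order. Then $|s\cdot\s|<\infty$ if and only if $\s$ forces that $s\cdot(C\rest k)$ is accepting for some $k$. The forward direction is an induction on the rank, using Lemma~\ref{lem:guides}(b). For the converse, if $|s\cdot\s|=\infty$, then \eqref{eq:rank} gives a guide which keeps the rank at $\infty$.

The \emph{standard $Z$-system} has nodes $(e,\s)$, with $(e,\s)\cdot x=(e,\s x)$. The node $(e,\s)$ is accepting if $\Phi_e^{Z\oplus\s}(e)$ halts within $|\s|$ steps without querying $\s$ above $\max\s$. By the previous paragraph,
\[ |(e,\s)|<\infty\iff\s\force e\in(Z\oplus C)'. \]
So for every relative c.e.\ operator $W$ and every $\s$,
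\begin{equation}\label{eq:open}
\{n:\s\force n\in W(Z\oplus C)\}\in\Gamma^Z.
\end{equation}
By the same paragraph every set in $\Gamma^Z$ has this form, and so is many-one reducible to the set of nodes of ordinal rank in the standard system.

Systems can be merged by disjoint union, and new nodes can be added without changing the ranks of old ones. We can also close a system under formal finite conjunctions and disjunctions, evaluating acceptance by the Boolean rules and taking successors term by term. Induction on $\xi$ shows that $|s\wedge t|\le\xi$ if and only if both ranks are at most $\xi$, and dually for $s\vee t$. Thus
\begin{equation}\label{eq:maxmin}
|s\wedge t|=\max(|s|,|t|),\qquad|s\vee t|=\min(|s|,|t|).
\end{equation}
The empty conjunction has rank $0$, and the empty disjunction has rank $\infty$.

The following lemma is a case of the results of \cite{Aczel,EIAS}. We include a proof for our presentation of $\Gamma^Z$.

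\begin{lemma}\label{lem:closure}
Let $\varphi(n,I)$ be built with $\wedge$, $\vee$ and the number quantifiers $\exists$, $\forall$, $U$ from formulas $t\in I$ and $t\in X$, where the terms $t$ are $Z$-computable and the parameters $X$ are in $\Gamma^Z$. Then the least solution $I$ of $n\in I\iff\varphi(n,I)$ is in $\Gamma^Z$.
\end{lemma}

\begin{proof}
Start with a system in which each parameter $X$ is represented by a sequence $(s^X_m)$. Add the sentences $m\in I$ and all closed instances of subformulas of $\varphi$ as new, non-accepting nodes, evaluating closed terms. Close under formal conjunctions and disjunctions. The successors of a sentence $\psi\wedge\psi'$ or $\psi\vee\psi'$ all equal the formal conjunction or disjunction of the nodes $\psi$ and $\psi'$. For the other sentences let
\begin{gather*}
(m\in X)\cdot x=s^X_m,\qquad(m\in I)\cdot x=\varphi(m,I),\qquad(Uy\,\psi)\cdot x=\psi(x),\\
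(\exists y\,\psi)\cdot x=\bigvee_{y<x}\psi(y),\qquad(\forall y\,\psi)\cdot x=\bigwedge_{y<x}\psi(y).
\end{gather*}
Let $J\in\Gamma^Z$ be the set of $m$ for which the node $m\in I$ has ordinal rank. A node has ordinal rank if and only if $U$-most of its successors do. By \eqref{eq:maxmin} and induction on sentences, $|\psi|<\infty$ if and only if $\psi$ holds when $I$ is read as $J$. Hence $J$ is a solution.

Now read $I$ as the least solution, and read each old node $s$ as the statement $|s|<\infty$. Then accepting nodes are true, and a node is true if $U$-most of its successors are. So every node of ordinal rank is true, and $J$ is the least solution.
\end{proof}

By coding, the lemma applies to relations and to simultaneous inductions. It shows in particular that $\Gamma^Z$ is closed under $\wedge,\vee,\exists,\forall$. It also shows that if $(T_q)$ is a sequence of trees on $\w$ and the relation $\tau\notin T_q$ is in $\Gamma^Z$, then
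\begin{equation}\label{eq:wf}
\{q:T_q\text{ is well-founded}\}\in\Gamma^Z.
\end{equation}
For this, use the induction $I(q,\tau)\iff\tau\notin T_q\vee(\forall j)\,I(q,\tau j)$. In particular $\KO^Z\in\Gamma^Z$.

\subsection{Moduli}

For nodes of a system, write $s\sqsubseteq t$ if $|s|\le|t|$ and $|s|<\infty$. Let
\[
G(s,t)=\begin{cases}
\w&\text{if $s$ is accepting},\\
\{x:|s\cdot x|<|s|\}&\text{if $s$ is not accepting and }s\sqsubseteq t,\\
\{x:|s\cdot x|\ge|t|\}&\text{if }s\not\sqsubseteq t.
\end{cases}
\]
By \eqref{eq:rank}, $G(s,t)\in U$. A \emph{race} is a sequence of pairs of nodes produced by the following rule. At $(s,t)$, stop if $s$ is accepting; otherwise move to $(t,s\cdot x)$ for some $x\in G(s,t)$.

\begin{lemma}\label{lem:race}
Along a race, the minimum of the two ranks never increases. A race from $(s,t)$ stops if and only if $\min(|s|,|t|)<\infty$. It stops after an even number of moves if and only if $s\sqsubseteq t$.
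\end{lemma}

\begin{proof}
If both ranks are $\infty$, they remain so. Otherwise, consider a move from $(s,t)$ to $(t,s')$. If $s\sqsubseteq t$, then $|s'|<|s|\le|t|$, so the minimum drops and $t\not\sqsubseteq s'$. If $s\not\sqsubseteq t$, then $|t|<|s|$ and $|t|\le|s'|$, so the minimum is unchanged and $t\sqsubseteq s'$. Thus the two cases alternate, and the race stops. It can only stop at a pair which satisfies $\sqsubseteq$.
\end{proof}

\begin{definition}
A \emph{$U$-modulus of $X$ over $Z$} is a sequence $(G_k)$ of members of $U$ such that $X\leT Z\oplus h$, uniformly for the functions $h$ which satisfy $h(k)\in G_k$ for all $k$.
\end{definition}

If the sets $G_k$ are final segments of $\w$, this is a uniform modulus in the usual sense.

\begin{proposition}\label{prop:moduli}
The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X\in\Delta^Z$;
\item $Z\oplus X\leT H$ for some set $H$ which has an $H$-computable $U$-modulus over $Z$;
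\item $X$ has a $U$-modulus over $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2): Represent $X$ and $\overline X$ by sequences $(s_n)$ and $(t_n)$ in one system. Add a non-accepting node $u$ with $u\cdot x=\bigwedge_{n<x}(s_n\vee t_n)$. By \eqref{eq:maxmin} and \eqref{eq:rank}, $\min(|s_n|,|t_n|)<|u|<\infty$ for all $n$. Let
\[ H_0=\{(s,t):s\sqsubseteq t\text{ and }s\sqsubseteq u\},\qquad H=Z\oplus H_0. \]
Then $n\in X$ if and only if $(s_n,t_n)\in H_0$.

Call a pair \emph{small} if one of its ranks is at most $|u|$. The pair $(s,t)$ is small if and only if $(s,t)$ or $(t,s)$ is in $H_0$, and in that case $H_0$ tells us how the two ranks compare. For a small pair, the definition of $G(s,t)$ only involves comparisons within small pairs. So the family which assigns $G(s,t)$ to each small pair, and $\w$ to every other index, is $H$-computable.

Given $Z$ and a choice function for this family, we can run a race from any small pair, since such a race only visits small pairs. To compute $H_0(s,t)$, first race from $(s,u)$. If this shows that $s\sqsubseteq u$, then $(s,t)$ is small, and we race from $(s,t)$. Hence the family is a $U$-modulus of $H$ over $Z$.

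(2)$\Rightarrow$(3) is immediate. For (3)$\Rightarrow$(1), let $\Phi$ be the functional for the modulus $(G_k)$. The guide $\s\mapsto G_{|\s|}$ shows that $\force\Phi(Z\oplus p_C)=X$, so \eqref{eq:open} applies to both $X$ and $\overline X$.
\end{proof}

\begin{corollary}\label{cor:bounding}
Every set in $\Gamma^Z\cap U$ has a subset in $\Delta^Z\cap U$.
\end{corollary}

\begin{proof}
Let $(s_n)$ represent the set, and add a non-accepting node $u$ with $u\cdot x=s_x$. Then $|u|<\infty$, and $\{n:s_n\sqsubseteq u\}$ is a subset which belongs to $U$. By Lemma~\ref{lem:race}, the sets $G(s,t)$ form a $U$-modulus of this subset over $Z$.
\end{proof}

\begin{corollary}\label{cor:extract}
Let $A\in\Delta^Z\cap U$, and let $R$ be a $Z$-computable guide. There is some $B\in[A]^\w$ such that every $C\in[B]^\w$ follows $R$, and $A\oplus B\leT Z\oplus C$ uniformly for $C\in[B]^\w$.
\end{corollary}

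\begin{proof}
Take $H\geT Z\oplus A$ with an $H$-computable $U$-modulus $(G_k)$ over $Z$. Lemma~\ref{lem:guides}(d), applied to the guide $\s\mapsto R(\s)\cap A\cap G_{|\s|}$, gives a set $B\leT H$. If $C\in[B]^\w$, then $p_C(k)\in G_k$ for all $k$, so $Z\oplus C$ uniformly computes $H$.
\end{proof}

\section{Obtaining introreducible subsets}\label{sec:positive}

If $A\in U$ is introenumerable, then $A\in\Gamma$ by Lemma~\ref{lem:unif}, and the last two corollaries already give it a uniformly introreducible subset. Under the hypothesis of Theorem~\ref{thm:main}, the same steps only give an infinite subset whose \emph{complement} is in $\Gamma$. A basis theorem lets us use such a subset.

\subsection{A basis theorem}

The next lemma is the analogue for $\Gamma^Z$ of Kreisel's cone avoidance theorem for $\Sigma^1_1$ classes.

\begin{lemma}\label{lem:basis}
Let $S$ be infinite, with $\overline S\in\Gamma^Z$. If $X\leh Z\oplus C$ for all $C\in[S]^\w$, then $X\in\Delta^Z$.
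\end{lemma}

\begin{proof}
Fix uniformly $Z$-computable trees of pairs $T_{e,n}$ such that the sets $\Sigma_e(C)=\{n:C\in p[T_{e,n}]\}$ list the $\Sigma^1_1(Z\oplus C)$ subsets of $\w$. A \emph{condition} $q$ consists of a finite set $\s$ and finitely many triples $(e_i,n_i,\tau_i)$. Let $[q]$ be the class of $C\in[S]^\w$ such that $\s\prec C$, and for each $i$ there is some $w\succ\tau_i$ with $(C,w)\in[T_{e_i,n_i}]$.

The class $[q]$ is empty if and only if the tree of finite approximations to $C$ and to the witnesses $w$ is well-founded. Membership in this tree is a $Z$-computable condition, together with the requirement that the approximation to $C$ is a subset of $S$. So non-membership is in $\Gamma^Z$, and by \eqref{eq:wf}, so is $\{q:[q]=\emptyset\}$. Adding the triple $(e,n,\emptyset)$ to $q$, we see that
\[ N_{q,e}=\{n:(\forall C\in[q])\ n\notin\Sigma_e(C)\}\in\Gamma^Z. \]

Suppose that $X\notin\Delta^Z$. Given $q$ with $[q]\ne\emptyset$ and indices $d,e$, we extend $q$, keeping its class nonempty, so that no member satisfies both $\Sigma_d(C)=X$ and $\Sigma_e(C)=\overline X$. If some $C\in[q]$ has a number $n\in\Sigma_d(C)\setminus X$, add the triple $(d,n,\emptyset)$. Otherwise, if some $C\in[q]$ has a number $n\in\Sigma_e(C)\cap X$, add $(e,n,\emptyset)$. In the remaining case, $\Sigma_d(C)\subseteq X$ and $\Sigma_e(C)\subseteq\overline X$ throughout $[q]$. A member of $[q]$ satisfying both equalities would then give $N_{q,d}=\overline X$ and $N_{q,e}=X$, which is impossible. So $q$ itself will do.

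Starting with the empty condition, treat all pairs $d,e$ in turn. Between steps, lengthen $\s$ and every $\tau_i$, keeping the class nonempty. The union $C$ of the sets $\s$ lies in all of the classes, as witnessed by the unions of the strings $\tau_i$. So $C\in[S]^\w$ and $X\not\leh Z\oplus C$.
\end{proof}

\subsection{Boundedly many mind changes}

\begin{proposition}\label{prop:main}
Let $A\in U$, and let $R$ be a guide. Suppose that $A\leh Z\oplus C$ for all $C\in[A]^\w$. Suppose also that $A$ is a Boolean combination of $(Z\oplus C)$-c.e.\ sets whenever $C\in[A]^\w$ follows $R$. Then $A\in\Delta^Z$.
\end{proposition}

\begin{proof}
There are countably many maps
\[ F(C)=b\bigl(W_1(Z\oplus C),\dots,W_k(Z\oplus C)\bigr), \]
where $b$ is a Boolean term and the $W_j$ are relative c.e.\ operators. Every $\s$ decides each statement $n\in W_j(Z\oplus C)$, and so decides $n\in F(C)$ accordingly. Apply Lemma~\ref{lem:unif} to these maps and the guide $\s\mapsto R(\s)\cap A$. For some such $F$ and some $\s$, we get $A=b(X_1,\dots,X_k)$, where
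\[ X_j=\{n:\s\force n\in W_j(Z\oplus C)\}\in\Gamma^Z. \]

The class $\Gamma^Z$ is a lattice containing $\emptyset$ and $\w$. So the disjunctive normal form of $b$ presents $A$ as a finite union of differences $P\setminus Q$ with $P,Q\in\Gamma^Z$. One of these differences belongs to $U$. For this difference, $P\in U$, and Corollary~\ref{cor:bounding} gives a subset $P_0$ of $P$ in $\Delta^Z\cap U$.

Let $S=P_0\setminus Q$. Then $S\in U$, so $S$ is infinite. Also $S\subseteq A$, and $\overline S=\overline{P_0}\cup Q\in\Gamma^Z$. Lemma~\ref{lem:basis} with $X=A$ gives $A\in\Delta^Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $U$ containing $A$. Apply Proposition~\ref{prop:main} and then Corollary~\ref{cor:extract}, with $Z=\emptyset$ and with the guide whose value is always $\w$.
\end{proof}

\subsection{Iterated jumps}

To reach the higher levels, we show that along a suitable guide the jumps of $C$ amount to a fixed oracle.

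\begin{lemma}\label{lem:jump}
For each $Z$ there are a set $K(Z)\geT\KO^Z$ and a $K(Z)$-computable guide $R^Z$ such that, for every $C$ following $R^Z$:
\begin{enumerate}
\item $(Z\oplus C)'\eqT K(Z)\oplus C$;
\item if $\cV$ is a $\Sigma^0_1(Z)$ class, then for all large $m$, $C^{-m}\in\cV$ if and only if $\force\cV$.
\end{enumerate}
The reductions in \textup{(a)}, and the reductions of $Z$ and $R^Z$ to $K(Z)$, do not depend on $Z$ or $C$.
\end{lemma}

\begin{proof}
Work in the standard $Z$-system, and let $K(Z)=Z\oplus\{(s,t):s\sqsubseteq t\}$. Since $|s|<\infty$ if and only if $s\sqsubseteq s$, this set computes every set in $\Gamma^Z$, including $\KO^Z$. It also compares any two ranks, and so computes the family $G(s,t)$.

List the pairs of nodes computably as $(s_k,t_k)$. For $|\s|=k$, let $R^Z(\s)$ be the intersection of $G(s_k,t_k)$ with the sets $G(s,s)$ for all $s=(e,\s')$ such that $e\le k$ and $\s'\subseteq\s$. Suppose that $C$ follows $R^Z$. Since $p_C(k)\in G(s_k,t_k)$, we can run races using $Z\oplus C$. By Lemma~\ref{lem:race}, the relation $\sqsubseteq$ is uniformly c.e.\ in $Z\oplus C$. This gives one reduction in (a).

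For $x\in G(s,s)$, passing from $s$ to $s\cdot x$ lowers a positive ordinal rank and preserves rank $\infty$. Hence, for $m\ge e$ and $\s'\subseteq C\rest m$,
\[ e\in\bigl(Z\oplus(\s'\cup C^{-m})\bigr)'\iff|(e,\s')|<\infty. \]
Taking $m=e$ and $\s'=C\rest e$ gives the other reduction in (a). Taking $\s'=\emptyset$ gives (b).
\end{proof}

\begin{proposition}\label{prop:jumps}
For every $\alpha<\wock$ there are a set $Z$ and a $Z$-computable guide $R$ such that $C^{(\alpha)}\eqT Z\oplus C$, uniformly for the sets $C$ which follow $R$.
\end{proposition}

\begin{proof}
Iterate the jump along a computable copy of $\alpha+1$ in which successors and limits are computable. Let $m(\beta)$ be the number coding $\beta$. Put $Z_0=\emptyset$ and $Z_{\beta+1}=K(Z_\beta)$, and take joins at limits. The set $Z=Z_\alpha$ uniformly computes the sets $Z_\beta$ for $\beta\le\alpha$. So it computes the guide
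\[ R(\s)=\bigcap\bigl\{R^{Z_\beta}(\s^{-m(\beta)}):\beta<\alpha,\ m(\beta)\le|\s|\bigr\}. \]
If $C$ follows $R$, then $C^{-m(\beta)}$ follows $R^{Z_\beta}$ for each $\beta<\alpha$. The omitted elements can be read off from $C$, so Lemma~\ref{lem:jump}(a) gives $(Z_\beta\oplus C)'\eqT Z_{\beta+1}\oplus C$, uniformly in $\beta$ and $C$. Effective transfinite recursion now gives $C^{(\beta)}\eqT Z_\beta\oplus C$, uniformly in $\beta\le\alpha$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}\textup{(a)}]
Choose $U$ containing $A$, and take $Z$ and $R$ from Proposition~\ref{prop:jumps}. The hypotheses of Proposition~\ref{prop:main} hold, so $A\in\Delta^Z$. Let $B$ be given by Corollary~\ref{cor:extract}. Every $C\in[B]^\w$ follows $R$, so $A\oplus B\leT Z\oplus C\leT C^{(\alpha)}$ uniformly.
\end{proof}

\section{Sets without introreducible subsets}\label{sec:negative}

The counterexamples for all computable ordinals come from one construction.

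\begin{proposition}\label{prop:counter}
Let $D\leT Z$ be infinite, and let $g\leT Z$ tend to infinity. There is some $A\in[D]^\w$ with $A\leT\KO^Z$ such that:
\begin{enumerate}
\item uniformly for $C\in[A]^\w$, the set $\KO^Z$ is c.e.\ in $Z\oplus C$, and $A$ is $g$-c.e.\ in $Z\oplus C$;
\item every $B\in[A]^\w$ has an infinite subset $C$ with $B\not\leT Z\oplus C$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:alpha}\textup{(b)}, given Proposition~\ref{prop:counter}]
By Proposition~\ref{prop:jumps} and Lemma~\ref{lem:guides}(d), there are a set $Z_0$ and an infinite $D_0\leT Z_0$ such that $C^{(\alpha)}\eqT Z_0\oplus C$ uniformly for $C\in[D_0]^\w$. Let $Y$ be any set computing $g$. Put $Z=Z_0\oplus Y$ and $D=p_{D_0}[\Dek(Y)]$. For $C\in[D]^\w$, the oracle $Z_0\oplus C$ uniformly computes an infinite subset of $\Dek(Y)$, and hence $Y$. So $C^{(\alpha)}\eqT Z\oplus C$ uniformly for $C\in[D]^\w$. The set $A$ given by Proposition~\ref{prop:counter} therefore proves Theorem~\ref{thm:alpha}(b).

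The case $\alpha=0$ is the first assertion of Theorem~\ref{thm:sharp}. In that case we may take $Z_0=\emptyset$ and $D_0=\w$. Then $A\leT\KO^Y$ and $\KO^Y$ is c.e.\ in $A$, so $A\equiv_{\mathrm h}\KO^Y$. If $g$ is computable, then $Y$ is arbitrary. Finally, by hyperjump inversion, every hyperdegree at or above that of $\KO$ contains a set of the form $\KO^Y$ (\cite{Thomason}; see also \cite[Theorem~3.1]{Simpson}).
\end{proof}

The construction combines three ideas from \cite{GHPT}: the c.e.\ moduli of Proposition~2.3, the diagonalisation in Proposition~3.8, and the use of $\Sigma^1_1$ classes of reservoirs. The additional point is to control how much of $\KO$ is consulted before each element is chosen.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
The argument relativises, so we suppress $Z$. It is enough to obtain a set $A$ for $D=\w$ and for \emph{some} computable function $g_0$ in place of $g$. Indeed, there is a computable increasing map $\pi\colon\w\to D$ with $g(\pi(n))\ge g_0(n)$, and then $\pi[A]$ is as required.

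Fix uniformly computable trees $T_n$ such that $n\in\KO$ if and only if $T_n$ is well-founded. For $n\notin\KO$, let $\ell_n$ be the leftmost path of $T_n$. Choose $f\leT\KO$ with $f(n+k)\ge\ell_n(k)$ for all $k$ and all $n\notin\KO$. If $h\ge f$, then $n\in\KO$ if and only if $T_n$ has no path bounded by $k\mapsto h(n+k)$. By K\"onig's lemma, $\KO$ is uniformly c.e.\ in the functions $h\ge f$.

\smallskip
\emph{Construction.} Let $(\Psi_k)$ list the enumeration operators. For a family $\cW$ of finite sets, call a set \emph{$\cW$-free} if it has no subset in $\cW$. We work with oracle $\KO$. Before step $k$ we have a set $F_k=\{a_0<\dots<a_{k-1}\}$ and an index for a c.e.\ family $\cW_k$, such that $F_k$ has an infinite $\cW_k$-free end-extension. We start with $\cW_0=\emptyset$.

At step $k$, ask whether there are a number $n>\max F_k$ and an infinite set $Y\subseteq(n,\infty)$ such that $F_k\cup Y$ is $\cW_k$-free and $n\notin\Psi_k(Y)$. This is a $\Sigma^1_1$ question. If the answer is no, let $\cW_{k+1}=\cW_k$. If it is yes, find the least such $n$ and let
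\[ \cW_{k+1}=\cW_k\cup\{\{n\}\}\cup\{E\subseteq(n,\infty):E\text{ is finite and }n\in\Psi_k(E)\}. \]
In both cases $F_k$ has an infinite $\cW_{k+1}$-free end-extension. Subsets of free sets are free, so the $\Sigma^1_1$ set
\[ S_k=\{a>\max F_k:F_k\cup\{a\}\text{ has an infinite $\cW_{k+1}$-free end-extension}\} \]
is infinite. Compute a $\Sigma^1_1$ index $e_k$ for it, and compute $f(k)$. Let $M_k$ be the maximum of $e_k$, $f(k)$, and all numbers about which the oracle has been queried so far. Let $a_k$ be the least element of $S_k$ above $M_k$, found by testing numbers in increasing order.

Let $A=\{a_k:k\in\w\}$. Then $A\leT\KO$, and $A$ is $\cW_k$-free for every $k$.

\smallskip
\emph{Verification of \textup{(a)}.} Choose a computable increasing function $u$ such that $u(n)$ exceeds $n$, and exceeds the oracle query used to test whether $a$ is in the $\Sigma^1_1$ set with index $e$, for all $a,e\le n$. All queries made by the end of step $k$ are then below $u(a_k)$. To decide whether $n\in A$, run the construction until it either produces an element $\ge n$ or attempts a query $\ge u(n)$. In either case, all elements not yet produced exceed $n$. So there is a functional $\Lambda$ which computes $A(n)$ from the part of $\KO$ below $u(n)$.

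If $C\in[A]^\w$, then $p_C\ge f$, so $C$ uniformly gives an enumeration $(\KO_s)$ of $\KO$. Approximate $A(n)$ as follows, starting with $0$. At stage $s$, run $\Lambda$ for $s$ steps on input $n$, using the part of $\KO_s$ below $u(n)$. Adopt its answer if it gives one, and otherwise keep the previous value. That part of $\KO_s$ changes at most $u(n)$ times. So the approximation converges to $A(n)$ with at most $g_0(n)=u(n)+1$ changes.

\smallskip
\emph{Verification of \textup{(b)}.} Suppose that $B\in[A]^\w$ is introreducible. By \cite[Theorem~1.2 and Proposition~2.1]{GHPT}, there are $B_1\in[B]^\w$ and $k$ such that $\Psi_k(Y)=\overline B$ for all $Y\in[B_1]^\w$. Any $n\in B$ above $\max F_k$, together with $Y=B_1\cap(n,\infty)$, shows that the answer at step $k$ was yes. Let $n$ be the number chosen at that step. Then $n\notin A$, so $n\in\Psi_k(B_1\cap(n,\infty))$. Hence some finite subset of $A$ is in $\cW_{k+1}$, a contradiction.
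\end{proof}

\section{Analytic classes}\label{sec:analytic}

\subsection{Ranks for trees of pairs}

Louveau \cite{Louveau} showed, in our terms, that every $\s$ decides every analytic class. We need a version which keeps track of ranks.

Fix a tree of pairs $T$. For a set $I$ of pairs, let $\Theta(I)$ consist of the pairs $(\s,\tau)$ such that
\[ (\s,\tau)\notin T\quad\text{or}\quad\s\force(\forall k>|\s|)(\forall j)\ (C\rest k,\tau j)\in I. \]
This operator is monotone. Let $I_{<\xi}=\bigcup_{\eta<\xi}I_\eta$ and $I_\xi=\Theta(I_{<\xi})$. Let $\rho(\s,\tau)$ be the least $\xi$ such that $(\s,\tau)\in I_\xi$, or $\infty$ if there is none. The pairs of rank $0$ are those outside $T$. By Lemma~\ref{lem:guides}(c), for $(\s,\tau)\in T$,
\begin{equation}\label{eq:rho}
\rho(\s,\tau)>\xi\iff\s\force(\exists k>|\s|)(\exists j)\ \rho(C\rest k,\tau j)\ge\xi.
\end{equation}

\begin{lemma}\label{lem:unfold}
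Let $\xi^*=\rho(\s_0,\emptyset)$. If $\xi^*=\infty$, then $\s_0\force C\in p[T]$. Otherwise $\s_0\force C\notin p[T]$, by a guide computable from $T$ and the relation $\{(s,t):\rho(s)\le\rho(t)\le\xi^*\}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:rho} with $\xi$ above all the ordinal ranks. For each pair $(\s,\tau)$ of rank $\infty$, it gives a guide leading to a pair $(\s',\tau j)$ of rank $\infty$ with $\s'\succ\s$. If $\xi^*=\infty$, start with the guide for $(\s_0,\emptyset)$. As soon as such a new pair is available, take the one with least $j$ and switch to its guide; then repeat. Every follower of the resulting guide above $\s_0$ lies in $p[T]$.

Now suppose that $\xi^*<\infty$. If $0<\rho(\s,\tau)\le\xi^*$, then by the definition of $\Theta$ and Lemma~\ref{lem:guides}(b), for each $j$ the set
\[ \{x:\rho(\s x,\tau)\le\rho(\s,\tau)\text{ and }\rho(\s x,\tau j)<\rho(\s,\tau)\} \]
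is in $U$. Let $R(\s)$ be the intersection of these sets over all such $\tau$ with code at most $|\s|$, and all $j\le|\s|$. This guide is computable from the stated data.

Suppose that $C$ follows $R$ above $\s_0$ and that $(C,w)\in[T]$. All the ranks $\rho(C\rest k,w\rest m)$ are positive. For $m=0$ they are nonincreasing from $k=|\s_0|$ on, so they settle at some $\xi_0\le\xi^*$. If for $m$ they settle at $\xi_m\le\xi^*$, then for $m+1$ they are eventually below $\xi_m$, and so eventually nonincreasing. They therefore settle at some $\xi_{m+1}<\xi_m$. This gives an infinite descending sequence of ordinals, a contradiction.
\end{proof}

\subsection{Sets which preserve \texorpdfstring{$\wock$}{the Church-Kleene ordinal}}

\begin{proposition}\label{prop:low}
Let $A\in U$, with $\w_1^A=\wock$. If $X\leh C$ for all $C\in[A]^\w$, then $X\in\Delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:low}, given Proposition~\ref{prop:low}]
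For (b), choose $U$ containing $A$, take $X=A$, and apply Corollary~\ref{cor:extract}.

For the forward direction of (a), let $A_0\in[A]^\w$, and choose $U$ containing $A_0$. Then $X\in\Delta$, so $X$ has a $U$-modulus $(G_k)$ over $\emptyset$. Lemma~\ref{lem:guides}(d), applied to the guide $\s\mapsto A_0\cap G_{|\s|}$, gives $B\in[A_0]^\w$ with $X\uiT B$.

The converse follows from Solovay's theorem \cite{Solovay}. Relative to $C$, it says that $X\leh C$ if every infinite set has a subset $Y$ with $X\leT C\oplus Y$. For $C\in[A]^\w$, this hypothesis follows from the right-hand side of (a), by transferring subsets along $p_C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Note that $X\leh A$. We first bound the number of jumps needed to compute $X$. Let $\mathcal K$ be the $\Sigma^1_1(A)$ class of $C\in[A]^\w$ with $\w_1^{A\oplus C}=\wock$. For each $C\in\mathcal K$ there is some $a\in\KO$ with $X\leT C^{(|a|)}$. This relation between $C$ and $a$ is $\Pi^1_1(A)$; uniformise it by (H4). The notations chosen for members of $\mathcal K$ form a $\Sigma^1_1(A)$ set, since on $\mathcal K$ a notation is chosen if and only if no other one is. By (H1), they are bounded by some $\beta<\wock$. The class of $C\in[A]^\w$ with $X\not\leT C^{(\beta)}$ is $\Delta^1_1(A)$ and misses $\mathcal K$. By (H2), it is empty.

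Let $F(C)=\{\langle e,n\rangle:n\in W_e^{C^{(\beta)}}\}$. The graph of $F$ is $\Delta^1_1$. So there is a computable tree of pairs $T$ such that $p[T]=[\w]^\w$, and every $(C,w)\in[T]$ satisfies $w(2m)=F(C)(m)$ for all $m$. We may assume that the strings $\tau$ occurring in $T$ have values in $\{0,1\}$ at even places. By Lemma~\ref{lem:unfold}, $\rho(\emptyset,\emptyset)=\infty$.

\begin{claim}\label{clm:gamma}
For each $\eta<\wock$, the relation $\rho(\s,\tau)>\eta$ is in $\Gamma$.
\end{claim}

\begin{proof}
Let $\gamma,\delta$ range over a computable copy of $\eta+1$, and consider the least solution of
\begin{align*}
I(\gamma,\s,\tau)&\iff(\s,\tau)\in T\wedge J(\gamma,\s,\tau),\\
J(\gamma,\s,\tau)&\iff(Ux)\,\bigl[\bigl((\exists j)(\forall\delta<\gamma)\,I(\delta,\s x,\tau j)\bigr)\vee J(\gamma,\s x,\tau)\bigr].
\end{align*}
It is in $\Gamma$ by Lemma~\ref{lem:closure}. The clauses for $\gamma$ mention no larger ordinal, so the least solution can be found one $\gamma$ at a time. By \eqref{eq:rho}, Lemma~\ref{lem:guides}(c) and induction on $\gamma$, the relation $I(\gamma,\s,\tau)$ holds if and only if $\rho(\s,\tau)>\gamma$.
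\end{proof}

Suppose, for a contradiction, that $X\notin\Delta$. Say that $\tau$ \emph{defeats} $e$ if $\tau(2\langle e,n\rangle)=1-X(n)$ for some $n$.

\begin{claim}\label{clm:defeat}
Let $\s\subseteq A$, let $\eta<\wock$, and suppose that $\rho(\s,\tau)>\eta+\w$. For every $e$ there are $\s'\succ\s$ and $\tau'\succ\tau$ such that $\s'\subseteq A$, $\rho(\s',\tau')>\eta$, and $\tau'$ defeats $e$.
\end{claim}

\begin{proof}
For $i<2$, let $X_i$ be the set of $n$ such that
\[ \s\force(\exists k>|\s|)(\exists\tau'\succ\tau)\ \bigl[\rho(C\rest k,\tau')>\eta\ \wedge\ \tau'(2\langle e,n\rangle)=i\bigr]. \]
By Claim~\ref{clm:gamma} and Lemmas~\ref{lem:guides}(c) and~\ref{lem:closure}, $X_i\in\Gamma$.

For each $m\ge1$ we have $\rho(\s,\tau)>\eta+m$. Apply \eqref{eq:rho} $m$ times, combining the steps by Lemma~\ref{lem:guides}(b). We find that $\s$ forces $\rho(C\rest k,\tau')>\eta$ for some $k>|\s|$ and some $\tau'\succ\tau$ of length $|\tau|+m$. So for each $n$, the set $\s$ forces the union of the two open classes used to define $n\in X_0$ and $n\in X_1$. It decides both, so it forces one of them. Thus $X_0\cup X_1=\w$.

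If $X_1\subseteq X$ and $X_0\subseteq\overline X$, then both inclusions are equalities and $X\in\Delta$. Hence there is some $n\in X_{1-X(n)}$. Lemma~\ref{lem:guides}(a) now gives the required $\s'\subseteq A$ and $\tau'$.
\end{proof}

Let $\mathcal T$ be the tree of finite sequences $(\s_0,\tau_0),\dots,(\s_l,\tau_l)$ of members of $T$ which start at $(\emptyset,\emptyset)$ and increase strictly in both coordinates, such that $\s_l\subseteq A$ and $\tau_{e+1}$ defeats $e$ for each $e<l$. A path through $\mathcal T$ would give some $C\in[A]^\w$ such that $X$ is not c.e.\ in $C^{(\beta)}$. So $\mathcal T$ is well-founded. It is computable from $A\oplus X$, so by (H1) its rank is below $\wock$.

On the other hand, by Claim~\ref{clm:defeat} and induction on $\gamma<\wock$, a sequence whose last pair has $\rho>\w\cdot\gamma$ has rank at least $\gamma$ in $\mathcal T$. This applies to the root for every $\gamma<\wock$, a contradiction.
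\end{proof}

\subsection{The \texorpdfstring{$\Pi^1_1$}{Pi-1-1} case}

The next proposition plays the role of Proposition~\ref{prop:moduli}. Recall $K(Z)$ and $R^Z$ from Lemma~\ref{lem:jump}.

\begin{proposition}\label{prop:pi}
Let $\cP$ be a $\Pi^1_1(X)$ class with $\force\cP$. There are a set $Z\geT X$ and a $Z$-computable guide $R$ witnessing $\force\cP$, such that $K(Z)$ is uniformly $\Delta^1_1$ in $X\oplus C$ for the sets $C$ which follow $R^Z$.
\end{proposition}

\begin{proof}
Let $T\leT X$ be a tree of pairs such that $p[T]$ is the complement of $\cP$. Let $u=(\emptyset,\emptyset)$ and $\xi^*=\rho(u)$. By Lemma~\ref{lem:unfold}, $\xi^*<\infty$, and a guide $R$ witnessing $\force\cP$ is computable from $Z=X\oplus H$, where
\[ H=\{(s,t):\rho(s)\le\rho(t)\le\xi^*\}. \]
Each $\xi\le\xi^*$ is the rank of some pair, since otherwise the induction would have closed off without reaching $u$. So $I_{<\xi}\leT Z$ for each $\xi\le\xi^*$.

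For an infinite set $C$, let $\Theta_C(I)$ consist of the pairs $(\s,\tau)$ such that either $(\s,\tau)\notin T$, or for all large $m$,
\[ (\forall k\ge1)(\forall j)\ \bigl(\s\cup(C^{-m}\rest k),\tau j\bigr)\in I. \]
This operator is positive in $I$ and arithmetic in $X\oplus C$. Let $\rho_C$ be the rank function of its induction. Suppose that $C$ follows $R^Z$. By Lemma~\ref{lem:jump}(b) and Lemma~\ref{lem:guides}(a),(c), we have $\Theta_C(I)=\Theta(I)$ whenever $I\leT Z$. So the two inductions agree up to and including stage $\xi^*$. Therefore $\rho_C(u)=\xi^*$, and
\[ (s,t)\in H\iff\rho_C(s)\le\rho_C(t)\le\rho_C(u). \]

By the stage comparison theorem \cite[Theorem~2A.2]{EIAS}, the relations ``$\rho_C(s)\le\rho_C(t)$ and $\rho_C(s)<\infty$'' and ``$\rho_C(s)<\rho_C(t)$'' are uniformly $\Pi^1_1(X\oplus C)$. The first gives a $\Pi^1_1$ definition of $H$, and the second gives one of its complement. Finally, $K(Z)\leT(Z\oplus C)'$ uniformly, by Lemma~\ref{lem:jump}(a).
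\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}\textup{(a)}]
Choose $U$ containing $A$. By Lemma~\ref{lem:unfold}, every $\s$ decides every $\Pi^1_1$ class. So Lemma~\ref{lem:unif} gives a $\Pi^1_1$ formula $\psi$ and some $\s$ with $A=\{n:\s\force\psi(n,C)\}$. Replacing $\psi(n,C)$ by $\psi(n,\s\cup C)$, we may assume that $\s=\emptyset$.

Let $\cP=\{C:\psi(\min C,C^{-1})\}$. Then $\{n\}\force\cP$ if and only if $n\in A$. Since $A\in U$, we have $\force\cP$. Take $Z$ and $R$ from Proposition~\ref{prop:pi}, with $X=\emptyset$. Every $n\in R(\emptyset)$ satisfies $\{n\}\force\cP$, so $R(\emptyset)$ is an infinite $Z$-computable subset of $A$. Hence $A$ is $\Pi^1_1(Z)$, and $A\leT K(Z)$.

Lemma~\ref{lem:guides}(d), applied to the intersection of $R$ and $R^Z$, gives an infinite $B\subseteq A$ with $B\leT K(Z)$, all of whose infinite subsets follow $R^Z$. This set is as required.
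\end{proof}

\subsection{The \texorpdfstring{$\Sigma^1_1$}{Sigma-1-1} case}

We need one more consequence of Proposition~\ref{prop:pi}.

\begin{corollary}\label{cor:pi}
Let $\cP$ be $\Pi^1_1(X)$, and let $Y$ be infinite. Suppose that every $C\in[Y]^\w$ lies in $\cP$ and satisfies $X\leh C$. Then there is an infinite $D$ such that every $C\in[D]^\w$ lies in $\cP$ and satisfies $\KO^X\oplus D\leh C$.
\end{corollary}

\begin{proof}
Choose $U$ containing $Y$, and apply Proposition~\ref{prop:pi} to the class $\{C\in\cP:X\leh C\}$. Obtain $D$ from Lemma~\ref{lem:guides}(d), applied to the intersection of $R$ and $R^Z$. For $C\in[D]^\w$ we have $C\in\cP$ and $\KO^X\oplus D\leT K(Z)\leh X\oplus C\leh C$.
\end{proof}

The counterexample resembles a maximal set construction in higher recursion theory. We repeatedly shrink a set so that a tail becomes homogeneous for another $\Pi^1_1$ class. We only take steps which all infinite subsets of the new set can recover.

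\begin{proof}[Proof of Theorem~\ref{thm:analytic}\textup{(b)}]
Let $(\cP_e)$ be an effective list of the $\Pi^1_1$ classes. Call an infinite set $Y$ \emph{$e$-homogeneous} if $[Y]^\w\subseteq\cP_e$. This is a $\Pi^1_1$ property, so it is equivalent to the well-foundedness of a uniformly $Y$-computable tree $T_e^Y$.

A \emph{record} $r$ consists of a well-ordering of a set $E_r\subseteq\w$, together with sets $D_e$ and $J_e$ for $e\in E_r$. We code $r$ as the disjoint union of the reflexive ordering and the sets $\{e\}\times D_e$ and $\{e\}\times J_e$. Thus a record of limit length is the union of its proper initial parts. Let $r\rest e$ be the part of $r$ strictly before $e$. Let $A(r)=\bigcap_{e\in E_r}D_e$, which is $\w$ if $r$ is empty. A \emph{continuation} of $r$ is a triple $(e,D,J)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $e\notin E_r$, $J=\KO^r$, and $D$ is an infinite subset of $A(r)$ containing $A(r)\rest e$;
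\item $D^{-e}$ is $e$-homogeneous;
\item $J\oplus D\leh C$ for all $C\in[D]^\w$;
\item if $i<e$ and $i\notin E_r$, then there is no $i$-homogeneous $Y\subseteq D$ such that $T_i^Y$ has rank below $\w_1^r$.
\end{enumerate}
This relation is $\Pi^1_1$. For (i)--(iii), use (H3). For (iv), note that $J$ determines which indices give $r$-computable well-orderings, and (iv) denies that any of these admits a rank function on one of the relevant trees.

By (H4), there is a partial function $N$ with $\Pi^1_1$ graph which selects a continuation whenever one exists. A \emph{run} is a record $r$ such that $(e,D_e,J_e)=N(r\rest e)$ for all $e\in E_r$. Being a run is a $\Pi^1_1$ property. Iterate $N$ for as long as possible, taking unions at limits. No index is used twice, so the process ends with a run $r^*$ that has no continuation. The runs are exactly the initial parts of $r^*$.

Let $A=A(r^*)$ and $E=E_{r^*}$. The set $A$ is infinite. This is clear unless $r^*$ has limit length. In that case, for each $k$, the indices used are at least $k$ from some point on, and by (i) the least $k$ elements present at that point are never removed.

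Let $C\in[A]^\w$. By (iii), every run of successor length is hyperarithmetic in $C$. So $r^*$ is the union of the runs $r\leh C$, and $n\notin A$ if and only if $n\notin A(r)$ for some run $r\leh C$. By (H3), both $r^*$ and $\overline A$ are $\Pi^1_1(C)$, uniformly for $C\in[A]^\w$. This proves the first assertion.

\begin{claim}\label{clm:cont}
Let $i\notin E$, and let $Y\subseteq A$ be $i$-homogeneous. Then $r^*\not\leh C$ for some $C\in[Y]^\w$.
\end{claim}

\begin{proof}
Otherwise, apply Corollary~\ref{cor:pi} to $X=r^*$ and the class $\cP_i\cap[A]^\w$, and add $A\rest i$ to the resulting set. This gives a triple with first coordinate $i$ which satisfies (i)--(iii) for $r^*$. Among all triples satisfying (i)--(iii) for $r^*$, take $(e,D,J)$ with $e$ least. Suppose that (iv) fails, as witnessed by $i'<e$ and $Y'\subseteq D$. By (iii), $r^*$ is hyperarithmetic in every infinite subset of $Y'$. So the same argument gives a triple with first coordinate $i'$, contrary to minimality. Hence $(e,D,J)$ is a continuation of $r^*$, which is impossible.
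\end{proof}

\begin{claim}\label{clm:max}
If $A$ has an $i$-homogeneous subset, then $A^{-i}$ is $i$-homogeneous.
\end{claim}

\begin{proof}
By (ii), it suffices to show that $i\in E$. If not, Claim~\ref{clm:cont} gives an $i$-homogeneous $C\subseteq A$ with $r^*\not\leh C$. In particular $r^*$ has limit length, so the numbers $e\in E$ with $e>i$ are cofinal in its ordering. Let $\lambda<\w_1^C$ be the rank of $T_i^C$. For each such $e$, condition (iv) gives $\w_1^{r^*\rest e}\le\lambda$.

Express ``$r$ is a run'' as the well-foundedness of a uniformly $r$-computable tree. The runs for which this tree has rank below $\lambda$ form a $\Sigma^1_1(C)$ class. This class contains $r^*\rest e$ for cofinally many $e$, so its union is $r^*$. Thus $r^*$ is $\Sigma^1_1(C)$. It is also $\Pi^1_1(C)$, a contradiction.
\end{proof}

Finally, suppose that some $B\in[A]^\w$ is hyperarithmetic in all of its infinite subsets. By Theorem~\ref{thm:analytic}(a), after passing to a subset we may assume that this holds uniformly. Then there are $\Pi^1_1$ classes $\mathcal Q_0$ and $\mathcal Q_1$ such that a set $C\in[B]^\w$ lies in $\mathcal Q_j$ if and only if $\min C=p_B(k)$ for some $k\equiv j\pmod2$. By $\Pi^1_1$ reduction we may assume that the two classes are disjoint. The set $\{p_B(2k+j):k\in\w\}$ is homogeneous for $\mathcal Q_j$. By Claim~\ref{clm:max}, a sufficiently late tail of $A$ lies in both classes, a contradiction.
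\end{proof}

\begin{thebibliography}{GHPT21}

\bibitem[Acz75]{Aczel}
Peter Aczel.
Quantifiers, games and inductive definitions.
In \emph{Proceedings of the Third Scandinavian Logic Symposium}, pages 1--14. North-Holland, 1975.

\bibitem[Bla85]{Blass}
Andreas Blass.
Kleene degrees of ultrafilters.
In \emph{Recursion Theory Week}, Lecture Notes in Math.\ 1141, pages 29--48. Springer, 1985.

\bibitem[Cin26]{Cintioli}
Patrizio Cintioli.
Every introenumerable set contains a uniformly introreducible subset.
arXiv:2609.17605, 2026.

\bibitem[DM58]{DM}
J.~C.~E. Dekker and J.~Myhill.
Retraceable sets.
\emph{Canadian J. Math.}, 10:357--373, 1958.

\bibitem[GHPT21]{GHPT}
Noam Greenberg, Matthew Harrison-Trainor, Ludovic Patey, and Dan Turetsky.
Computing sets from all infinite subsets.
\emph{Trans. Amer. Math. Soc.}, 374:8131--8160, 2021. arXiv:2011.03386.

\bibitem[Joc68]{Jockusch}
Carl~G. Jockusch, Jr.
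Uniformly introreducible sets.
\emph{J. Symbolic Logic}, 33:521--536, 1968.

\bibitem[JS73]{JS}
Carl~G. Jockusch, Jr. and Robert~I. Soare.
Encodability of Kleene's $O$.
\emph{J. Symbolic Logic}, 38:437--440, 1973.

\bibitem[Lou76]{Louveau}
Alain Louveau.
Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey.
\emph{Israel J. Math.}, 23:97--116, 1976.

\bibitem[Mos74]{EIAS}
Yiannis~N. Moschovakis.
\emph{Elementary Induction on Abstract Structures}.
North-Holland, 1974.

\bibitem[Mos09]{DST}
Yiannis~N. Moschovakis.
\emph{Descriptive Set Theory}.
American Mathematical Society, second edition, 2009.

\bibitem[Sac90]{Sacks}
Gerald~E. Sacks.
\emph{Higher Recursion Theory}.
Springer, 1990.

\bibitem[Sim75]{Simpson}
Stephen~G. Simpson.
Minimal covers and hyperdegrees.
\emph{Trans. Amer. Math. Soc.}, 209:45--64, 1975.

\bibitem[Soa69]{Soare}
Robert~I. Soare.
Sets with no subset of higher degree.
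\emph{J. Symbolic Logic}, 34:53--56, 1969.

\bibitem[Sol78]{Solovay}
Robert~M. Solovay.
Hyperarithmetically encodable sets.
\emph{Trans. Amer. Math. Soc.}, 239:99--122, 1978.

\bibitem[Tho67]{Thomason}
S.~K. Thomason.
The forcing method and the upper semilattice of hyperdegrees.
\emph{Trans. Amer. Math. Soc.}, 129:38--57, 1967.

\end{thebibliography}

\end{document}
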